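\documentclass[12pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsfonts, amssymb, amsmath, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\G}{\mathcal G}
\newcommand{\EM}{\mathcal E^{\ast}_{\mathcal M}}
\newcommand{\EN}{\mathcal E^{\ast}_{\mathcal N}}
\newcommand{\dd}{\,{\rm d}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[Infrahyperfunctions on manifolds]{A nonlinear theory of infrahyperfunctions on real analytic manifolds}
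\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We embed the hyperfunctions on an arbitrary real analytic manifold into a fine sheaf of differential algebras, preserving the product of real analytic functions. We do the same for infrahyperfunctions of Roumieu and of Beurling type. The embedding is built from an analytic Riemannian metric. It commutes with local isometries and with every ultradifferential operator that commutes with the Laplacian. Already on $\R^d$ this strengthens the embedding theorem of Debrouwere, Vernaeve, and Vindas, whose condition $(M.2)^\ast$ turns out to be superfluous. We also enlarge the algebras so that the embedding commutes with all real analytic diffeomorphisms and vector fields.
\end{abstract}
\maketitle

\section{Introduction}
Colombeau \cite{Colombeau} showed that distributions can be multiplied inside a differential algebra without altering the product of smooth functions. Oberguggenberger \cite[Prob.\ 27.2]{Ober} asked for a counterpart for hyperfunctions. After treating non-quasianalytic ultradistributions in \cite{DVV0}, Debrouwere, Vernaeve, and Vindas answered this question in \cite{DVV}. Their main theorem \cite[Thm.\ 5.8]{DVV} embeds H\"ormander's sheaf $\B^{\{M_p\}}$ of infrahyperfunctions on $\R^d$ \cite{Hormander} into a soft sheaf of algebras $\G^{\{M_p\}}$. The embedding respects products of functions of class $\{M_p\}$ and commutes with ultradifferential operators with constant coefficients. It is defined by convolution, and the sheaf property of $\G^{\{M_p\}}$ is deduced from a vector-valued Cousin problem \cite{DV}. The latter step requires an extra condition $(M.2)^\ast$ on the weight sequence. For periodic ultradistributions in one variable, where no patching is needed, Debrouwere \cite{D} obtained embeddings under mild conditions and for both types.

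On manifolds there are two established approaches. Dave, H\"ormann, and Kunzinger \cite{Dave,DHK} embedded the distributions on a complete Riemannian manifold into Colombeau's special algebra, invariantly under isometries. Invariance under diffeomorphisms requires larger algebras. These were constructed for distributions in \cite{GKSV}, and for non-quasianalytic ultradistributions by Debrouwere and Nigsch \cite{DN}. Both approaches use cut-off functions belonging to the class under consideration. To our knowledge, neither has been carried over to sheaves of hyperfunctions.

In this article we carry over both. Let $X$ be any real analytic manifold, and let $\ast$ be a Roumieu or Beurling class that contains the analytic functions and satisfies $(M.1)$ and $(M.2)$. We prove that the algebras $\G^\ast$ form a fine sheaf on $X$ (Theorem \ref{sheaf}). To each analytic Riemannian metric, complete or not, we attach an embedding $\B^\ast\to\G^\ast$ that preserves products of functions of class $\ast$. It commutes with local isometries and with all ultradifferential operators, with analytic coefficients, that commute with the Laplacian (Theorem \ref{main}). The Euclidean Roumieu case gives the theorem of \cite{DVV}, for the same algebras, without $(M.2)^\ast$. Condition $(M.2)$ cannot be dropped, as the moderate sequences then cease to form an algebra. Finally, we construct an embedding into a larger sheaf that depends on no choices (Theorem \ref{full}).

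The plan is the following. Section \ref{prelim} introduces the linear spaces. In Section \ref{algebras} we define the algebras and prove the sheaf property by an explicit patching formula. It applies a different cut-off at each frequency, an idea of H\"ormander \cite{Hormander} that is also used in \cite{DVV}; our cut-offs are Gaussian and act on Chebyshev expansions. Section \ref{kernels} provides a substitute for convolution. As in \cite{DHK}, we use functions of the Laplacian and the finite propagation speed method of \cite{CGT}, but we need exponential estimates in the complex domain. The embedding is constructed in Section \ref{embedding}. Its invariant version, for which we adapt the formalism of \cite{GKSV,DN}, is the subject of Section \ref{invariant}.

\section{Ultradifferentiable functions and infrahyperfunctions}\label{prelim}
We begin with the function spaces and the operators acting on them. Let $(M_p)_{p\in\N_0}$ be a positive sequence with $M_0=1$. The symbol $\ast$ stands for $\{M_p\}$ (Roumieu case) or $(M_p)$ (Beurling case). Our standing assumptions are
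\begin{itemize}
\item[$(M.1)$] $M_p^2\le M_{p-1}M_{p+1}$,
\item[$(M.2)$] $M_{p+q}\le AH^{p+q}M_pM_q$ for some $A,H\ge1$,
\item[$(NE)$] $\sup_p p!/(h^pM_p)<\infty$ for some $h>0$ in the Roumieu case, and for every $h>0$ in the Beurling case.
\end{itemize}
The class may be quasianalytic or not. By $(M.1)$, $M_pM_q\le M_{p+q}$ and $M_p^{1/p}$ is nondecreasing. The associated function $M(t)=\sup_p\log(t^p/M_p)$ is $O(t)$ in the Roumieu case and $o(t)$ in the Beurling case. Given $(M.1)$, condition $(M.2)$ is equivalent \cite[Prop.\ 3.6]{Komatsu} to
\begin{equation}\label{M2}
2M(t)\le M(Ht)+\log A,\qquad t\ge0.
\end{equation}
We say that a statement holds \emph{for admissible $h$} if it holds for all large $h$ in the Roumieu case, and for all small $h>0$ in the Beurling case. Constants may change from line to line; only those written $C_h$ may depend on $h$. For every $C$ we have
\begin{equation}\label{NE}
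(Cp)^p\le C_hh^pM_p,\qquad p\in\N_0,\ h\text{ admissible}.
\end{equation}

\begin{remark}
Put $m_p=M_p/M_{p-1}$. Condition $(M.2)^\ast$, which we do not assume, is the condition of \cite{BMM} that $\liminf_p m_{qp}/m_p>1$ for some $q\in\N$.\footnote{The preprint version of \cite{DVV} displays it with a free multiplicative constant. The results invoked there require the form stated here.} It is a real restriction. Let $m_p=2^{a_j}$ for $2^j\le p<2^{j+1}$, where $a_0=0$ and the increments of $a_j$ are $2,0,2,2,0,0,2,2,2,0,0,0,\dots$. Then $m_p$ is nondecreasing, $m_{2p}\le4m_p$, and $m_p\ge p/2$, so the Roumieu assumptions hold. Since $a_j=j$ infinitely often, $\sum1/m_p=\infty$ and the class is quasianalytic. The long runs of zeros violate $(M.2)^\ast$.
\end{remark}

For $K\subset\R^d$ compact and $f$ smooth near $K$, set
$$
\|f\|_{K,h}=\sup_{\alpha}\sup_{x\in K}\frac{|\partial^\alpha f(x)|}{h^{|\alpha|}M_{|\alpha|}}.
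$$
The space $\E^\ast(\Omega)$ consists of the smooth functions on $\Omega$ for which, on each $K\Subset\Omega$, this is finite for admissible $h$. It carries its usual topology \cite{Komatsu}. In the Roumieu case this topology is generated by the seminorms obtained on replacing $h^{|\alpha|}$ by $r_1\cdots r_{|\alpha|}$, with $0<r_j\nearrow\infty$ \cite[Prop.\ 4.8]{DV}. Hence in both cases it is the initial topology for the restrictions to the members of any open covering.

Throughout, $X$ is a second countable Hausdorff real analytic manifold of dimension $d$, and $\Omega\subseteq X$ is open. Complex neighborhoods are taken in a complexification of $X$. An \emph{ultradifferential operator of class $\ast$} on $\Omega$ is a differential operator of infinite order \cite{SKK} which, in some chart around each point, has the form
$$
P=\sum_\alpha a_\alpha\partial^\alpha,\qquad \sup_\alpha\sup_V\frac{|a_\alpha|M_{|\alpha|}}{L^{|\alpha|}}<\infty .
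$$
Here the $a_\alpha$ are holomorphic on a complex neighborhood $V$ of the point. The bound is required for every $L>0$ in the Roumieu case and for some $L>0$ in the Beurling case. The transpose $P^t=\sum(-\partial)^\alpha\circ a_\alpha$ acts on densities. By $(NE)$ and Cauchy's inequalities, for holomorphic $f$,
\begin{equation}\label{Pholo}
\sup_{V''}|Pf|+\sup_{V''}|P^tf|\le C\sup_{V'}|f|,\qquad V''\Subset V'\subseteq V .
\end{equation}
The next lemma is standard, but we need the dependence on $h$.

\begin{lemma}\label{stable}
Let $\mu$ be a real analytic map between open subsets of Euclidean spaces, let $P$ be as above, and let $K$ be a compact set in the domain of $\mu$, respectively in $V\cap\R^d$. There is $C$ such that, for admissible $h$,
$$
\|f\circ\mu\|_{K,Ch}\le C_h\|f\|_{\mu(K),h},\qquad \|Pf\|_{K,Ch}+\|P^tf\|_{K,Ch}\le C_h\|f\|_{K,h}.
$$
\end{lemma}
\begin{proof}
Choose $r_0,b>0$ such that $\sum_j|\mu_j(z)-\mu_j(x)|\le br$ on every polydisc of radius $r\le r_0$ with center $x\in K$. Let $|\alpha|=p\ge1$. In computing $\partial^\alpha(f\circ\mu)(x)$ we may replace $f$ by its Taylor polynomial $q$ of degree $p$ at $\mu(x)$. Since $M_k\le M_p^{k/p}$ for $k\le p$, we have $|q\circ\mu|\le\|f\|_{\mu(K),h}\exp(brhM_p^{1/p})$ on the polydisc. For admissible $h$ and large $p$ we can take $r=p/(hM_p^{1/p})$, and Cauchy's inequalities give the bound $(e^bh)^pM_p\|f\|_{\mu(K),h}$. For the remaining $p$ take $r=r_0$.

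For the second estimate, use
$$
\|f_1f_2\|_{K,2h}\le\|f_1\|_{K,h}\|f_2\|_{K,h},\qquad \|\partial^\alpha f\|_{K,Hh}\le A(Hh)^{|\alpha|}M_{|\alpha|}\|f\|_{K,h},
$$
and $\|a_\alpha\|_{K,h}\le C_h\sup_V|a_\alpha|$. The $\alpha$-th terms of $Pf$ and $P^tf$ thus have $\|\cdot\|_{K,2Hh}$-norm $O((2HhL)^{|\alpha|})\|f\|_{K,h}$. In either case we can arrange that $2HhL<1$.
\end{proof}

Let $Q=[-1,1]^d$ and let $T_k$, $k\in\N_0^d$, be the tensor products of the Chebyshev polynomials. Then $|T_k|\le1$ on $Q$ and $|T_k(z)|\le(1+2|z|)^{|k|}$ on $\C^d$. If $f$ is of class $\ast$ near $Q$, the Fourier series of $f(\cos t_1,\dots,\cos t_d)$ gives an expansion $f=\sum c_k(f)T_k$ on $Q$. Lemma \ref{stable} and integration by parts show that, for admissible $h$,
\begin{equation}\label{cheb}
|c_k(f)|\le2^d\sup_Q|f|,\qquad |c_k(f)|\le C_h\|f\|_{Q,h}e^{-M(|k|/(Ch))}.
\end{equation}

By Lemma \ref{stable}, the sheaf $\E^\ast$ is defined on $X$ through charts. It contains the sheaf $\A$ of real analytic functions, and $\A(\Omega)$ is dense in $\E^\ast(\Omega)$. For $\Omega\subseteq\R^d$ see \cite[Prop.\ 3.2]{Hormander} and \cite[Sect.\ 3]{DV}; the general case follows from Proposition \ref{existence} and Lemma \ref{reproduce}, whose proofs do not use it. In particular, the action of $P$ on $\E^\ast$ is independent of the charts.

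Let $\B$ be the flabby sheaf of hyperfunctions on $X$ \cite{SKK,Schapira}. Its sections supported in a compact set $K$ form the Fr\'echet space $\A'[K]$, the dual of the space of germs of analytic densities on $K$. Write $\A'(\Omega)=\bigcup_{K\Subset\Omega}\A'[K]$. An operator $P$ acts on $\B$ as a sheaf morphism. This action extends the one on $\A$, and on $\A'(\Omega)$ it is dual to $P^t$.

Let $\E'^\ast(\Omega)\subseteq\A'(\Omega)$ be the dual of the space of densities of class $\ast$. The sheaf $\B^\ast$ of \emph{infrahyperfunctions of class $\ast$} is the subsheaf of $\B$ formed by the germs of elements of $\E'^\ast(X)$. If $U$ is any open neighborhood of $x$, the Hahn--Banach theorem gives $\E'^\ast(X)=\E'^\ast(U)+\E'^\ast(X\setminus\{x\})$. So each germ of $\B^\ast$ at $x$ comes from $\E'^\ast(U)$. It follows that $\B^\ast$ is invariant under local analytic diffeomorphisms and ultradifferential operators of class $\ast$. It contains the distributions, and $\B^{\{p!\}}=\B$. For quasianalytic Roumieu classes on $\R^d$ it is H\"ormander's sheaf, because the latter is a flabby subsheaf of $\B$ whose compactly supported sections are $\E'^\ast(\R^d)$ \cite[Props.\ 3.1 and 3.4]{DVV}.

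We shall detect supports with the Gaussian $\gamma_\tau(z)=(\tau/\pi)^{N/2}e^{-\tau(z_1^2+\dots+z_N^2)}$ on $\C^N$, the heat kernel at time $1/(4\tau)$. The following is the part of Matsuzawa's description of $\A'[K]$ that we need.

\begin{proposition}\emph{(\cite[Thm.\ 1.2]{Matsuzawa})}\label{heat}
A functional $u\in\A'(\R^d)$ vanishes on an open set $W$ if and only if $u\ast\gamma_\tau\to0$ locally uniformly on $W$ as $\tau\to\infty$.
\end{proposition}

Since $|\gamma_\tau(x+iy)|=e^{\tau|y|^2}\gamma_\tau(x)$, every Borel set $E\subseteq\R^N$ satisfies
\begin{equation}\label{gauss}
|(\gamma_\tau\ast1_E)(x+iy)|\le2^{N/2}\exp\big(\tau|y|^2-\tfrac{\tau}{2}\dist(x,E)^2\big).
\end{equation}

\section{Algebras of generalized functions of class $\ast$}\label{algebras}
Here we transfer the algebras of \cite{DVV0,DVV} to $X$ and show that they form a fine sheaf. Let $(f_n)_{n\in\N}$ be a sequence in $\E^\ast(\Omega)$, and let $K$ run over the compact subsets of charts in $\Omega$. The sequence is \emph{moderate} if, for each $K$,
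$$
\|f_n\|_{K,h}=O(e^{M(\lambda n)})\qquad(\text{Roumieu: }\forall\lambda\,\exists h;\quad\text{Beurling: }\forall h\,\exists\lambda),
$$
and \emph{negligible} if, for each $K$,
$$
\|f_n\|_{K,h}=O(e^{-M(\lambda n)})\qquad(\text{Roumieu: }\exists\lambda\,\exists h;\quad\text{Beurling: }\forall h\,\forall\lambda).
$$
Here $h,\lambda>0$. By \eqref{M2}, the moderate sequences form an algebra $\EM(\Omega)$ and the negligible ones an ideal $\EN(\Omega)$. Put
$$
\G^\ast(\Omega)=\EM(\Omega)/\EN(\Omega),
$$
and let $\sigma:\E^\ast\to\G^\ast$ be the algebra embedding given by constant sequences. By Lemma \ref{stable}, both conditions may be checked in any atlas, and analytic diffeomorphisms and ultradifferential operators of class $\ast$ act termwise on $\G^\ast$.

The same terminology applies to sequences of numbers. Sequences of polynomial growth are moderate, and moderate ones are $O(e^{\varepsilon n})$ for all $\varepsilon>0$. Exponentially decreasing sequences are negligible. If $(a_n)_n$ is negligible, so are $(a_{\lceil\varepsilon n\rceil})_n$ and $(\sum_{m\ge n}a_m)_n$.

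Call a sequence $(f_n)_n$ in $\A(\Omega)$ \emph{tame} if each point has a complex neighborhood to which all $f_n$ extend holomorphically with a uniform bound $O(e^{bn})$. If one can always take $b<0$, we call it \emph{exponentially small} and write $f_n\approx0$. Such sequences are negligible. We write $f_n\approx f_n'$ for $f_n-f_n'\approx0$. A tame sequence is \emph{subexponential} if it is $O(e^{\varepsilon n})$ on compact subsets of $\Omega$ for all $\varepsilon>0$. Tame sequences are controlled by their real values, through an inequality of Bernstein type.

\begin{lemma}\label{bernstein}
Let $V\subseteq\C^d$ be open, let $K'\subset V\cap\R^d$ be a compact real neighborhood of a compact set $K$, and let $b>0$. There are $C,r>0$ with the following property. If $n\in\N$, $f$ is holomorphic on $V$ with $|f|\le e^{bn}$, and $a=n^{d/2}(\|f\|_{L^2(K')}+e^{-n})$, then
\begin{align}
|f(z)|&\le Cae^{Cn|\im z|},&&\dist(z,K)\le r,\label{B1}\\
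\|f\|_{K,h}&\le C_hae^{M(Cn/h)},&&h\text{ admissible}.\label{B2}
\end{align}
The range of $h$ and the constants $C_h$ do not depend on $n$ or $f$.
\end{lemma}
\begin{proof}
Choose $r$ such that the closed complex and real $6r$-neighborhoods of $K$ lie in $V$ and $K'$, respectively. Let $K_1$ be the real $2r$-neighborhood of $K$ and put $a_0=n^{-d/2}a$. For a unit vector $\omega\in\R^d$, the function $\zeta\mapsto\log\|f(\cdot+\zeta\omega)\|_{L^2(K_1)}$ is subharmonic near the disc $|\zeta|\le4r$. It is at most $\log a_0$ on the real diameter and, as $a_0\ge e^{-n}$, at most $\log a_0+Cn$ on the disc. In the upper half-disc, the harmonic measure of the arc at $is$ is $O(s)$. Therefore
$$
\|f(\cdot+iy)\|_{L^2(K_1)}\le a_0e^{Cn|y|},\qquad|y|\le2r .
$$
The mean value inequality for $|f|^2$ on the ball of radius $r/n$ about $z$ gives \eqref{B1}. For $|\alpha|=p\ge1$, Cauchy's inequalities on polydiscs of radius $rp/(d\max(n,p))$ now give $|\partial^\alpha f|\le Ca(C\max(n,p))^p$ on $K$. This implies \eqref{B2}, by \eqref{NE} and the definition of $M$.
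\end{proof}

Together with \eqref{M2}, the lemma yields the following.

\begin{corollary}\label{tame}
Let $(f_n)_n$ be tame on $\Omega$. If its $L^2$-norms on each compact set are moderate, negligible, or exponentially decreasing, then $(f_n)_n$ is moderate, negligible, or exponentially small, respectively. If it is subexponential and $\varepsilon>0$, then each compact set has a complex neighborhood on which $f_n=O(e^{\varepsilon n})$.
\end{corollary}

By \eqref{Pholo}, ultradifferential operators thus preserve tame, subexponential, and exponentially small sequences.

\begin{theorem}\label{sheaf}
The presheaf $\G^\ast$ is a fine sheaf of algebras on $X$.
\end{theorem}

The proof rests on an extension lemma. By Grauert's theorem \cite{Grauert} we may regard $X$ as a closed analytic submanifold of some $\R^N$. Let $U\subseteq X$ be open and $x\in U$. Call a ball $B(x,\rho)\subset\R^N$ \emph{small for $U$} if some affine map $\ell:\R^N\to\R^d$ restricts to a chart on an open set $W\subseteq U$ with
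$$
Q\subset\ell(W),\qquad X\cap\overline B(x,3\rho)\subseteq W\cap\ell^{-1}(Q).
$$
This holds whenever $\rho$ is small enough. We also put
$$
D(x,\rho)=\{z\in\C^N:\ |\re z-x|>3\rho,\ 2|\im z|<|\re z-x|-2\rho\}.
$$

\begin{lemma}\label{extension}
Let $B(x,\rho)$ be small for $U$, let $(f_n)_n\in\EM(U)$, and let $\varepsilon>0$. There is $(\tilde f_n)_n\in\EM(X)$ such that
\begin{enumerate}
\item[$(i)$] $(\tilde f_n-f_n)_n$ is negligible on $X\cap B(x,2\rho)$;
\item[$(ii)$] on $X\cap D(x,\rho)$, each $\tilde f_n$ is the restriction of a holomorphic function on $D(x,\rho)$ bounded by $\varepsilon e^{-n}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $D=D(x,\rho)$ and $\chi_\tau=\gamma_\tau\ast1_{B(x,2\rho)}$. Let $z\in D$ and $t=|\re z-x|-2\rho$. Then $t>\rho$, so $\log(1+2|\ell(z)|)\le Ct^2$, while $|\chi_\tau(z)|\le2^{N/2}e^{-\tau t^2/4}$ by \eqref{gauss}. We can therefore fix $\kappa$ so large that the entire functions
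$$
u_{k,m}=(T_k\circ\ell)\,\chi_{\kappa m},\qquad m\ge\max(1,|k|),
$$
satisfy $|u_{k,m}|\le e^{-3m}$ on $D$. They are bounded by $1$ on $X$, because $\ell(X\setminus D)\subseteq Q$. On each bounded subset of $\C^N$ they are at most $e^{bm}$ for some $b$. Hence \eqref{B2} gives $\|u_{k,m}\|_{K,h}\le C_hm^{d/2}e^{M(Cm/h)}$ for each compact set $K$ in a chart of $X$.

Expand $f_n$ in the chart $\ell$ and define
$$
\tilde f_n=\sum_{k\in\N_0^d}c_k(f_n)\,u_{k,\max(n,|k|)}.
$$
Let $C\ge1$ serve both in the last estimate and in \eqref{cheb}. For admissible $h$,
$$
\|\tilde f_n\|_{K,HC^2h}\le C_hn^{d/2}e^{M(n/h)}\|f_n\|_{Q,h}\sum_k(1+|k|)^{d/2}e^{M(|k|/(HCh))-M(|k|/(Ch))}.
$$
The series converges by \eqref{M2}, and it follows that $(\tilde f_n)_n\in\EM(X)$.

The first estimate in \eqref{cheb} shows that, for every $c>0$,
\begin{equation}\label{sum}
\sum_k|c_k(f_n)|e^{-c\max(n,|k|)}=O(e^{-cn/2}).
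\end{equation}
On $X\cap B(x,2\rho)$ we have $f_n-\tilde f_n=\sum c_k(f_n)v_{k,\max(n,|k|)}$, where $v_{k,m}=(T_k\circ\ell)(1-\chi_{\kappa m})$. By \eqref{gauss}, applied to the complement of the ball, $v_{k,m}=O(e^{-cm})$ for some $c>0$ near each point of this set, uniformly in $k$. By \eqref{B1} this persists in a complex neighborhood of the point, with a smaller $c$. So \eqref{sum} proves $(i)$. With $c=3$, \eqref{sum} gives $(ii)$ for all large $n$. Replace the finitely many other $\tilde f_n$ by $0$.
\end{proof}

Neither the domain nor the decay rate in $(ii)$ depends on $(f_n)_n$. This allows us to add infinitely many extensions.

\begin{proof}[Proof of Theorem \ref{sheaf}]
Negligibility is a local property, so a section that vanishes locally is zero. Let $(U_j)_j$ be an open covering of $\Omega$. Write $\Omega$ as the union of a locally finite sequence of compact sets. Cover the $m$-th set by finitely many balls centered in it, of radius at most $1/m$, each small for some $U_j$. Enumerate all these balls as $B(x_i,\rho_i)$, small for $U_{j(i)}$. For each $y\in\Omega$ there are then $\delta>0$ and a finite set $I$ such that
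\begin{equation}\label{locfin}
B(y,\delta)\cap\overline B(x_i,3\rho_i)=\emptyset,\qquad i\notin I.
\end{equation}

STEP I: \emph{A partition of unity.} Put $E_i=B(x_i,\rho_i)\setminus\bigcup_{l<i}B(x_l,\rho_l)$ and $e_{i,n}=\gamma_n\ast1_{E_i}$. On $X$ the sequence $(e_{i,n})_n$ is tame and bounded, so it defines $e_i\in\G^\ast(X)$. By \eqref{gauss}, $e_i$ vanishes outside the compact set $X\cap\overline B(x_i,\rho_i)\subset U_{j(i)}$. The disjoint sets $E_i$, $i\in I$, cover a neighborhood of $y$ in $\R^N$. Applying \eqref{gauss} to the complement of their union, we get $\sum_{i\in I}e_i=1$ near $y$.

STEP II: \emph{Patching.} Let $f^j\in\G^\ast(U_j)$ agree on overlaps. Apply Lemma \ref{extension} to $B(x_i,\rho_i)$, a representative of $f^{j(i)}$, and $\varepsilon=2^{-i}$. Call the result $(\tilde f_{i,n})_n$ and set
$$
f_n=\sum_ie_{i,n}\tilde f_{i,n}\qquad\text{on }\Omega .
$$
Let $y\in U_j$ and take $\delta$, $I$ as in \eqref{locfin}. For $i\notin I$, the ball of radius $\delta/4$ about $y$ in $\C^N$ lies in $D(x_i,\rho_i)$, where $|e_{i,n}|\le2^{N/2}$ by \eqref{gauss}. So the sum over $i\notin I$ is holomorphic on this ball and bounded by $2^{N/2}e^{-n}$. For $i\in I$, the $i$-th term is moderate and represents $e_if^j$ near $y$. Indeed, either $y\in B(x_i,2\rho_i)$ and Lemma \ref{extension}$(i)$ applies, or $e_i$ vanishes near $y$. Hence $(f_n)_n$ is moderate near $y$ and represents $\sum_{i\in I}e_if^j=f^j$ there. Thus $\G^\ast$ is a sheaf, and it is fine by STEP I.
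\end{proof}

\section{Mollifier kernels}\label{kernels}
We next isolate, in a coordinate-free form, the properties that a regularization must have. A \emph{kernel} on $\Omega$ is a sequence $\theta=(\theta_n)_n$, where $\theta_n(x,y)$ is real analytic on $\Omega\times\Omega$, a function in $x$ and a density in $y$. For $u\in\A'(\Omega)$ and a compactly supported smooth density $\varphi$ we write
$$
\theta_nu(x)=\langle u,\theta_n(x,\cdot)\rangle,\qquad\theta_n^t\varphi(y)=\int\theta_n(x,y)\varphi(x).
$$
We call $\theta$ a \emph{mollifier kernel} if the following conditions hold.
\begin{enumerate}
\item[$(K1)$] $\theta$ is tame, and grows polynomially in $n$ on each compact subset of $\Omega\times\Omega$.
\item[$(K2)$] $\theta_n\approx0$ off the diagonal.
\item[$(K3)$] Let $\psi\in\D(\Omega)$ be equal to $1$ near $x_0$. If the function $f$ and the density $\varphi$ are analytic near $\supp\psi$, then $\theta_n(\psi f)\approx f$ and $\theta^t_n(\psi\varphi)\approx\varphi$ near $x_0$.
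\end{enumerate}
These conditions do not involve $M_p$. They are preserved by restriction to open subsets and by analytic diffeomorphisms.

Let $g$ be a real analytic Riemannian metric on $X$, for instance the one induced from $\R^N$. Let $\Delta=\operatorname{div}\operatorname{grad}$, and let $\Lambda$ be the square root of the Friedrichs extension of $-\Delta$ in $L^2(X)$. We use the Gaussian-damped sinc function of sampling theory \cite{Qian} and its Fourier transform,
$$
k_n(t)=\frac{\sin nt}{\pi t}e^{-nt^2},\qquad F_n(\lambda)=\int_\R k_n(t)\cos(t\lambda)\dd t=\frac1{\sqrt{4\pi n}}\int_{-n}^ne^{-(\lambda-s)^2/(4n)}\dd s .
$$
Clearly $0\le F_n\le1$. Using $e^{2\lambda}\le e^{2n}e^{2(\lambda-s)}$ in the last integral, we also get $e^{2\lambda}F_n(\lambda)\le e^{6n}$.

\begin{proposition}\label{existence}
The Schwartz kernels $\theta^g_n$ of the operators $F_n(\Lambda)$ form a mollifier kernel on $X$. If $\mu$ is an analytic isometry of $\Omega$ onto an open subset of an analytic Riemannian manifold $(X',g')$, then $\mu^\ast\theta_n^{g'}\approx\theta_n^g$ on $\Omega\times\Omega$.
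\end{proposition}
\begin{proof}
We identify densities with functions by means of the Riemannian volume.

STEP I: \emph{Tameness.} For $f\in L^2(X)$, the function $(e^{-s\Lambda}f)(x)$ solves the elliptic equation $(\partial_s^2+\Delta)v=0$ for $s>0$, and is therefore real analytic. If $K$ is a closed coordinate ball, the closed absolutely convex sets
$$
\{f:\ \sup\nolimits_K|\partial^\alpha e^{-\Lambda}f|\le j^{|\alpha|+1}\alpha!\ \text{ for all }\alpha\},\qquad j\in\N,
$$
thus cover $L^2(X)$. By Baire's theorem, one of them is a neighborhood of $0$. Hence $(e^{-\Lambda}f)(x)=\int p_xf$, where $x\mapsto p_x\in L^2(X)$ extends holomorphically to a complex neighborhood of each point. Write $F_n(\Lambda)=e^{-\Lambda}B_ne^{-\Lambda}$ with $B_n=e^{2\Lambda}F_n(\Lambda)$, so that $\|B_n\|\le e^{6n}$. All these operators are real and self-adjoint. It follows that $\theta_n^g(x,y)=\int p_x\,B_np_y$, which is symmetric and tame.

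STEP II: \emph{$(K1)$, $(K2)$, and isometries.} Let $(R_n)_n$ be a tame kernel and let $W_1,W_2$ be relatively compact open sets. Suppose that $\|R_nf\|_{L^2(W_1)}\le a_n\|f\|_{L^2}$ for $f\in\D(W_2)$. Then
\begin{equation}\label{optokernel}
R_n=O\big(n^d(a_n+e^{-n})\big)\quad\text{on compact subsets of }W_1\times W_2 .
\end{equation}
To see this, apply \eqref{B1} first to the functions $R_nf$ with $\|f\|_{L^2}=1$, which bounds $\|R_n(x,\cdot)\|_{L^2(W_2)}$, and then to $R_n(x,\cdot)$. Since $\|F_n(\Lambda)\|\le1$, we obtain $(K1)$.

For $f\in\D(X)$, the function $w=\cos(t\Lambda)f$ is a smooth solution of $\partial_t^2w=\Delta w$ with Cauchy data $(f,0)$. For each $c>0$ the spectral theorem gives
\begin{equation}\label{truncate}
\Big\|\theta^g_nf-\int_{-c}^ck_n(t)\cos(t\Lambda)f\dd t\Big\|_{L^2}\le Ce^{-c^2n}\|f\|_{L^2}.
\end{equation}
We recall local uniqueness for the wave equation. Every open neighborhood $W$ of a point $x_0$ contains a neighborhood $W_1$ such that, for all small $c$, a smooth solution on $[-c,c]\times W$ is determined on $[-c,c]\times W_1$ by its Cauchy data on $W$. Consequently, the integral in \eqref{truncate} vanishes on $W_1$ if $f$ vanishes on $W$. Moreover, if $W\Subset\Omega$ and $f\in\D(W)$, it agrees on $W_1$ with the pullback of the corresponding integral on $X'$. Now $(K2)$ and the assertion about $\mu$ follow from \eqref{optokernel}, \eqref{truncate}, and Corollary \ref{tame}.

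STEP III: \emph{$(K3)$.} Let $\psi$ and $x_0$ be as in $(K3)$, and let $V$ be a complex neighborhood of $x_0$. Cauchy's inequalities on nested polydiscs give a smaller neighborhood $V'$ such that $\sup_{V'}|\Delta^jf|\le C^{2j}(2j)!\sup_V|f|$ for holomorphic $f$. For small $c\le1/2$ we may therefore put
$$
w_f(t,z)=\sum_{j\ge0}\frac{t^{2j}\Delta^jf(z)}{(2j)!},\qquad S_nf=\int_{-c}^ck_n(t)w_f(t,\cdot)\dd t .
$$
The series converges uniformly for complex $|t|\le2c$ and $z\in V'$, and $|w_f|\le2\sup_V|f|$ there. It solves the wave equation with Cauchy data $(f,0)$.

Let $(f_n)_n$ be subexponential near $\supp\psi$, and choose $V$ so that $f_n=O(e^{bn})$ on $V$. By local uniqueness and \eqref{truncate}, the tame sequence $\theta_n^g(\psi f_n)-S_nf_n$ decreases exponentially in $L^2$ near $x_0$, provided $c$ is small. So, for every sufficiently small $c$,
\begin{equation}\label{local}
\theta_n^g(\psi f_n)\approx S_nf_n\qquad\text{near }x_0 .
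\end{equation}
Let $\Gamma_+$ and $\Gamma_-$ be the upper and lower semicircles from $-c$ to $c$. By the residue theorem,
$$
S_nf-f=\frac1{2\pi i}\int_{\Gamma_+}e^{int-nt^2}w_f(t,\cdot)\frac{\dd t}t-\frac1{2\pi i}\int_{\Gamma_-}e^{-int-nt^2}w_f(t,\cdot)\frac{\dd t}t .
$$
With $s=|\im t|\le1/2$, both exponentials have modulus $e^{-n(c^2+s-2s^2)}\le e^{-c^2n}$. Thus $S_nf\approx f$ near $x_0$. Taking $f_n=f$ in \eqref{local} gives the first half of $(K3)$. The second half follows by symmetry.
\end{proof}

\section{Embedding of the infrahyperfunctions}\label{embedding}
We first show that every mollifier kernel embeds $\B^\ast$ into $\G^\ast$. Afterwards we prove the commutation properties of $\theta^g$.

\begin{proposition}\label{general}
Let $\theta$ be a mollifier kernel on $\Omega$. There is a unique sheaf morphism $\iota^\theta:\B^\ast|_\Omega\to\G^\ast|_\Omega$ such that $\iota^\theta(u)=[(\theta_nu)_n]$ for $u\in\E'^\ast(\Omega)$. It is injective and agrees with $\sigma$ on $\E^\ast$.
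\end{proposition}

The proof uses two lemmas, both based on a uniform version of $(K3)$. Let $\psi\in\D(\Omega)$ equal $1$ near a compact set $K$, and let $V$ be a complex neighborhood of $\supp\psi$. Then there are $C,c>0$ and a complex neighborhood $V'$ of $K$ such that
\begin{equation}\label{uniform}
\sup_{V'}|\theta_n(\psi f)-f|\le Ce^{-cn}\sup_V|f|
\end{equation}
for all $f$ in the Banach space $H^\infty(V)$ of bounded holomorphic functions on $V$. Indeed, let $K'$ be a compact neighborhood of $K$ near which $\psi=1$. By $(K3)$, the closed absolutely convex sets
$$
\{f:\ \sup\nolimits_{K'}|\theta_n(\psi f)-f|\le je^{-n/j}\ \text{ for all }n\},\qquad j\in\N,
$$
cover $H^\infty(V)$. Baire's theorem gives the estimate on $K'$, and $(K1)$ and \eqref{B1} extend it to some $V'$. The same argument applies to $\theta^t$.

\begin{lemma}\label{functionals}
Let $u\in\A'(\Omega)$.
\begin{enumerate}
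\item[$(i)$] The sequence $(\theta_nu)_n$ is subexponential, and $\theta_nu\approx0$ off $\supp u$. If $u\in\E'^\ast(\Omega)$, it is moderate.
\item[$(ii)$] Let $\psi\in\D(\Omega)$ equal $1$ near $\supp u$, and let $V$ be a complex neighborhood of $\supp\psi$. There are $C,c>0$ such that, for all holomorphic densities $\varphi$ on $V$,
$$
|\langle u-\psi\theta_nu,\varphi\rangle|\le Ce^{-cn}\sup_V|\varphi| .
$$
\item[$(iii)$] If $\theta_nu\to0$ uniformly near $x_0$, then $u$ vanishes near $x_0$.
\end{enumerate}
\end{lemma}
\begin{proof}
$(i)$ The functional $u$ is bounded by the supremum over any complex neighborhood of its support. So the first two claims follow from $(K1)$, $(K2)$, and Corollary \ref{tame}. That corollary also shows that $\theta$ is moderate on $\Omega\times\Omega$. If $u\in\E'^\ast(\Omega)$, there are finitely many compact sets $K_i$ in charts such that $\sup_K|\theta_nu|\le C_h\max_i\|\theta_n\|_{K\times K_i,h}$ for admissible $h$. These suprema are thus moderate, and we apply Corollary \ref{tame} once more.

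$(ii)$ The left-hand side equals $|\langle u,\varphi-\theta_n^t(\psi\varphi)\rangle|$. Use \eqref{uniform} for $\theta^t$.

$(iii)$ By $(i)$ we may replace $u$ by any functional that agrees with it near $x_0$. Since $\B$ is flabby, we may assume that $u$ is supported in a chart, and hence that $\Omega\subseteq\R^d$. Apply $(ii)$ with $V\subset\{|\im z|<1\}$, $\varphi=\gamma_\tau(x-\cdot)$, and $n=\lceil2\tau/c\rceil$. Uniformly for $x\in\R^d$,
$$
(u\ast\gamma_\tau)(x)=\int\gamma_\tau(x-y)\psi(y)\theta_nu(y)\dd y+O(\tau^{d/2}e^{-\tau}).
$$
Suppose that $\theta_nu\to0$ uniformly on $B(x_0,2\delta)$, and let $x\in B(x_0,\delta)$. The integral over $|x-y|<\delta$ tends to $0$ uniformly. The rest is $O(e^{\varepsilon n-\tau\delta^2/2})$ for every $\varepsilon>0$, by $(i)$ and \eqref{gauss}. Proposition \ref{heat} now shows that $u=0$ on $B(x_0,\delta)$.
\end{proof}

\begin{lemma}\label{reproduce}
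Let $\psi\in\D(\Omega)$ equal $1$ on an open set $W$, and let $f$ be of class $\ast$ near $\supp\psi$. Then $(\theta_n(\psi f)-f)_n\in\EN(W)$.
\end{lemma}
\begin{proof}
The assertion is local, and by Lemma \ref{functionals}$(i)$ we may change $\psi$ away from the point considered. So we may work in a chart in which $f$ is of class $\ast$ near $Q$ and $\supp\psi\subset Q$. Put $q_m=\sum_{|k|\le m}c_k(f)T_k$. By \eqref{cheb}, the sequence $\sup_Q|f-q_m|$ is negligible, and $q_m=O(e^{bm})$ on a bounded complex neighborhood $V$ of $Q$. Given $K\Subset W$, take $c$ as in \eqref{uniform} and $m=\lceil cn/(2b)\rceil$. In
$$
\theta_n(\psi f)-f=\theta_n(\psi(f-q_m))+(\theta_n(\psi q_m)-q_m)+(q_m-f),
$$
the supremum over $K$ of each term is negligible, by $(K1)$ and \eqref{uniform}. Hence the tame sequence $v_n=\theta_{n+1}(\psi f)-\theta_n(\psi f)$ belongs to $\EN(W)$, by Corollary \ref{tame}. So does the sequence of its tails $\sum_{j\ge n}v_j=f-\theta_n(\psi f)$.
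\end{proof}

\begin{proof}[Proof of Proposition \ref{general}]
A section $u$ of $\B^\ast$ agrees locally with functionals $v\in\E'^\ast(\Omega)$, and there $\iota^\theta(u)$ has to be $[(\theta_nv)_n]$. By Lemma \ref{functionals}$(i)$ these local sections are defined and agree on overlaps. They patch by Theorem \ref{sheaf}. Injectivity follows from Lemma \ref{functionals}$(iii)$. If $u=f$ is of class $\ast$, we can take $v=\psi f$, and Lemma \ref{reproduce} gives $\iota^\theta(f)=\sigma(f)$.
\end{proof}

By construction, $\theta\mapsto\iota^\theta$ is compatible with restrictions and analytic diffeomorphisms, and $\iota^\theta=\iota^{\theta'}$ if $\theta_n\approx\theta_n'$.

\begin{lemma}\label{commute}
Let $P$ be an ultradifferential operator of class $\ast$ on $\Omega$ with $P\Delta=\Delta P$. Then $P\theta_n^gu\approx\theta_n^gPu$ on $\Omega$ for every $u\in\A'(\Omega)$.
\end{lemma}
\begin{proof}
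Write $\theta=\theta^g$. Fix $x_0\in\Omega$ and $\psi\in\D(\Omega)$ equal to $1$ near $\{x_0\}\cup\supp u$. By $(K1)$ and \eqref{Pholo}, $\theta_n$ and $P_y^t\theta_n$ are $O(e^{bn})$ on $V_0\times V$, for some complex neighborhoods $V_0$ of $x_0$ and $V$ of $\supp\psi$. Take $c$ from Lemma \ref{functionals}$(ii)$ and an integer $l>b/c$, and put $f_n=\theta_{ln}u$. This sequence is subexponential. Testing $u-\psi f_n$ against $\theta_n(z,\cdot)$ and $P^t\theta_n(z,\cdot)$ for $z\in V_0$, we find
\begin{equation}\label{c1}
\theta_nu\approx\theta_n(\psi f_n),\qquad\theta_nPu\approx\theta_nP(\psi f_n)\qquad\text{near }x_0 .
\end{equation}

Next we move $P$ past $\psi$. Let $K_0=\supp{\rm d}\psi$, and let $V_1$ be any complex neighborhood of $\supp\psi$. The map $f\mapsto P(\psi f)-\psi Pf$ is continuous from $H^\infty(V_1)$ to $\A'[\supp\psi]$. As $P$ is local, its values lie in $\A'[K_0]$, and it is continuous into that space by the closed graph theorem. By $(K2)$, there is $c'>0$ such that $\theta_n=O(e^{-c'n})$ on a complex neighborhood of $\{x_0\}\times K_0$. By Corollary \ref{tame} we may choose $V_1$ so that $f_n=O(e^{c'n/2})$ on $V_1$. Therefore
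\begin{equation}\label{c2}
\theta_nP(\psi f_n)\approx\theta_n(\psi Pf_n)\qquad\text{near }x_0 .
\end{equation}

Finally, \eqref{local} applies to $(f_n)_n$ and $(Pf_n)_n$ with the same operators $S_n$. By \eqref{Pholo} we may apply $P$ termwise to the series defining $S_nf_n$. Since $P$ commutes with $\Delta$, we obtain, near $x_0$,
$$
P\theta_n(\psi f_n)\approx PS_nf_n=S_nPf_n\approx\theta_n(\psi Pf_n).
$$
Combine this with \eqref{c1} and \eqref{c2}.
\end{proof}

We can now state the main result.

\begin{theorem}\label{main}
Let $\ast$ be $\{M_p\}$ or $(M_p)$, where $M_p$ satisfies $(M.1)$, $(M.2)$, and $(NE)$. Let $(X,g)$ be a real analytic Riemannian manifold. There is a unique injective morphism $\iota=\iota^g$ from $\B^\ast$ to the fine sheaf of algebras $\G^\ast$ such that, on every open set $\Omega\subseteq X$:
\begin{enumerate}
\item[$(i)$] $\iota(u)=[(\theta_n^gu)_n]$ for $u\in\E'^\ast(\Omega)$.
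\item[$(ii)$] If an ultradifferential operator $P$ of class $\ast$ on $\Omega$ commutes with $\Delta$, then
$$
P\iota(u)=\iota(Pu),\qquad u\in\B^\ast(\Omega).
$$
\item[$(iii)$] $\iota=\sigma$ on $\E^\ast(\Omega)$. In particular,
$$
\iota(f_1f_2)=\iota(f_1)\iota(f_2),\qquad f_1,f_2\in\E^\ast(\Omega).
$$
\item[$(iv)$] $\iota^g\circ\mu^\ast=\mu^\ast\circ\iota^{g'}$ for every analytic isometry $\mu$ of $\Omega$ onto an open subset of an analytic Riemannian manifold $(X',g')$.
\end{enumerate}
\end{theorem}
\begin{proof}
Propositions \ref{existence} and \ref{general} give existence, uniqueness, and injectivity, together with $(i)$ and $(iii)$. Property $(iv)$ follows from the second part of Proposition \ref{existence}. Both sides of $(ii)$ are sheaf morphisms over $\Omega$, so it is enough to consider $u\in\E'^\ast(\Omega)$. This case is Lemma \ref{commute}.
\end{proof}

\begin{remark}
On Euclidean $\R^d$, property $(ii)$ covers all ultradifferential operators $P(D)$ with constant coefficients. We thus obtain the conclusions of \cite[Thm.\ 5.8]{DVV} without $(M.2)^\ast$, with a different mollifier. One may also keep the mollifiers of \cite{DVV}. That paper uses $(M.2)^\ast$ only to prove the sheaf property \cite[Thm.\ 4.6]{DVV}, which Theorem \ref{sheaf} now supplies.
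\end{remark}

\section{A diffeomorphism invariant embedding}\label{invariant}
Some restriction on $P$ in Theorem \ref{main}$(ii)$ is unavoidable, by Schwartz's argument \cite{Schwartz}. Suppose that a linear map $\iota:\D'(\R)\to\G^\ast(\R)$ with $\iota(1)=1$ commutes with $\partial_x$ and $x\partial_x$. Every distribution $v$ is a derivative, so $\iota(xv)=x\iota(v)$. Then $\iota(\delta)=\iota(\delta)\cdot x\cdot\iota(\operatorname{p.v.}x^{-1})=0$. To obtain invariance under all vector fields, we follow \cite{GKSV,DN} and treat the regularization as a variable.

Consider families $R=(R(\theta))_\theta$, where $\theta$ runs over all mollifier kernels on open sets $W_\theta\subseteq\Omega$ and $R(\theta)\in\G^\ast(W_\theta)$. Let $\widehat\G^\ast(\Omega)$ be the algebra of those families with the following property. Each point of $\Omega$ has an open neighborhood $U$ for which there are $u_1,\dots,u_k\in\B^\ast(U)$ and a polynomial $q$ with coefficients in $\G^\ast(U)$ such that
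\begin{equation}\label{poly}
R(\theta)=q(\iota^\theta u_1,\dots,\iota^\theta u_k)\quad\text{on }U\cap W_\theta,\qquad\text{for all }\theta .
\end{equation}
One restricts $R$ to $\Omega'\subseteq\Omega$ by keeping the kernels with $W_\theta\subseteq\Omega'$. We identify $\G^\ast$ with the constant families and put $\widehat\iota(u)=(\iota^\theta u)_\theta$.

\begin{theorem}\label{full}
Let $\ast$ be as in Theorem \ref{main} and let $X$ be a real analytic manifold. Then $\widehat\G^\ast$ is a fine sheaf of associative and commutative algebras, and $\widehat\iota:\B^\ast\to\widehat\G^\ast$ is an injective sheaf morphism. Moreover:
\begin{enumerate}
\item[$(i)$] $\widehat\iota=\sigma$ on $\E^\ast$.
\item[$(ii)$] Analytic diffeomorphisms between open subsets of real analytic manifolds induce, functorially, algebra isomorphisms that commute with $\widehat\iota$.
\item[$(iii)$] Each analytic vector field $Z$ on $\Omega$ induces a derivation $\widehat Z$ of $\widehat\G^\ast|_\Omega$ that extends its action on $\G^\ast$ and satisfies $\widehat Z\,\widehat\iota(u)=\widehat\iota(Zu)$. The map $Z\mapsto\widehat Z$ is a homomorphism of Lie algebras.
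\item[$(iv)$] For each analytic metric $g$, evaluation at $\theta^g$ is a surjective algebra morphism $\widehat\G^\ast\to\G^\ast$ that takes $\widehat\iota$ to $\iota^g$.
\end{enumerate}
\end{theorem}
\begin{proof}
By \eqref{poly}, $R(\theta|_W)=R(\theta)|_W$ for open $W\subseteq W_\theta$. The sheaf axioms therefore follow from Theorem \ref{sheaf}, applied for each $\theta$. The partitions of unity of $\G^\ast$ show that $\widehat\G^\ast$ is fine. Property $(iv)$ is clear from the definitions, and it implies that $\widehat\iota$ is injective. Proposition \ref{general} gives $(i)$. For $(ii)$, define $\mu^\ast R$ by $(\mu^\ast R)(\mu^\ast\theta)=\mu^\ast(R(\theta))$.

We prove $(iii)$. Given a mollifier kernel $\theta$ and $s\in\C$, let $\theta^s$ be the kernel of the operators $\theta_n+s(Z\theta_n-\theta_nZ)$. It satisfies $(K2)$. It satisfies $(K1)$ by \eqref{B1} and Cauchy's inequalities on polydiscs of radius comparable to $1/n$. With $\psi$, $f$, and $x_0$ as in $(K3)$,
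$$
(Z\theta_n-\theta_nZ)(\psi f)=Z\theta_n(\psi f)-\theta_n(\psi Zf)-\theta_n(fZ\psi)\approx Zf-Zf-0=0
$$
near $x_0$, and likewise for the transpose. So $\theta^s$ is a mollifier kernel, and
$$
\iota^{\theta^s}u=\iota^\theta u+s(Z\iota^\theta u-\iota^\theta Zu).
$$
By \eqref{poly}, $R(\theta^s)$ is locally a polynomial in $s$. As in \cite[Sect.\ 3]{DN}, we define
$$
(\widehat ZR)(\theta)=Z(R(\theta))-\frac{{\rm d}}{{\rm d}s}R(\theta^s)\Big|_{s=0}.
$$
This depends only on $R$ and obeys Leibniz' rule. If $R$ is given by \eqref{poly} and $Zq$ denotes $q$ with $Z$ applied to its coefficients, the chain rule yields
$$
\widehat ZR=(Zq)(\widehat\iota u_1,\dots,\widehat\iota u_k)+\sum_{j=1}^k(\partial_jq)(\widehat\iota u_1,\dots,\widehat\iota u_k)\,\widehat\iota(Zu_j).
$$
Hence $\widehat Z$ maps $\widehat\G^\ast$ into itself, extends $Z$, and commutes with $\widehat\iota$. Linearity in $Z$ and the bracket relation are identities between derivations. They hold on $\G^\ast$ and on $\widehat\iota(\B^\ast)$, which generate $\widehat\G^\ast$ locally.
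\end{proof}

We do not claim that operators of infinite order act on $\widehat\G^\ast$. We close with a comment on the sharpness of the hypotheses.

\begin{remark}
Suppose that $(M.1)$ and $(NE)$ hold but $(M.2)$ fails. Then already the moderate sequences of numbers are not closed under multiplication. In the Beurling case, $(e^{M(n)})_n$ is moderate and its square is not, since \eqref{M2} fails for all $A$ and $H$. In the Roumieu case, choose integers $n_1<n_2<\cdots$ with $2M(n_k/k)\ge M(n_k)+k$. The sequence equal to $e^{M(n_k/k)}$ at $n_k$ and to $0$ elsewhere is moderate, and again its square is not. So, given $(M.1)$ and $(NE)$, Theorem \ref{main} applies whenever the algebras are defined.

The impossibility theorem \cite[Thm.\ 5.10]{DVV} does not assume $(M.2)^\ast$ either. It shows, for quasianalytic Roumieu classes on $\R^d$, that an embedding compatible with the operators $P(D)$ and Leibniz' rule cannot preserve the products of a class $\{N_p\}$ satisfying $(M.1)$, $(M.2)$, and $(M_p/N_p)^{1/p}\to0$. The existence and impossibility results therefore now hold for the same sequences $M_p$.
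\end{remark}

\end{document}
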